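\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claimI}{Claim (I)}
\newtheorem*{claimII}{Claim (II)}
\newenvironment{proofofclaim}{\par\noindent\emph{Proof of claim.}\ }{\hfill$\lozenge$\par\medskip}
\newcommand{\R}{\mathbb{R}}

\title{An Elementary Proof of the Entropy Rounding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $A$ be a matrix such that a random signed sum of any set of its columns can be approximately described with a tenth of a bit per column, and let $B$ be a matrix with bounded entries. The entropy rounding theorem of Rothvo{\ss} turns any $x\in[0,1]^m$ into a random $y\in\{0,1\}^m$ for which $Ay\approx Ax$ and $By\approx Bx$. The errors have mean zero and are bounded in every outcome, and those of $A$ have subgaussian tails.

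We give a short proof of the full theorem, with the original constants for $A$ and explicit ones for $B$. A counting argument of a few lines replaces Kleitman's diameter theorem. One closed formula replaces the case analysis for the entropy of a row. Convexity replaces the martingale analysis of the rounding process. The only probabilistic tools are subadditivity of entropy and Markov's inequality.
\end{abstract}

\section{Introduction}

Suppose that a linear program has given us a fractional vector $x\in[0,1]^m$, and that we want a vector $y\in\{0,1\}^m$ with
\[
  Ay\approx Ax \qquad\text{and}\qquad c^Ty\approx c^Tx .
\]
Rothvo{\ss}~\cite{Rot12} showed that such a $y$ exists under a condition of an information-theoretic kind. For every set $J$ of columns and for uniform random signs $\chi\in\{\pm1\}^J$, it should be possible to approximate the signed sum of these columns, with error at most $\Delta_i$ in row $i$, by a random variable of entropy at most $|J|/10$. The rounding error in row $i$ is then at most $\Delta_i$ times a logarithm. His theorem also admits further rows $B_i$ with entries in $[-1,1]$. These are given weights $\mu_i$ of total at most one, and their errors are $O(1/\sqrt{\mu_i})$, with no logarithm.

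For a concrete picture, consider his application to {\sc Bin Packing With Rejection}. There $A_ix$ counts the slots that $x$ provides for the $i$ largest items, and $Bx$ measures the room left for small items. Neighboring rows of $A$ are so alike that their joint description is cheap.

The purpose of this paper is to give a simpler proof of the theorem. Here is the argument in brief. Since the entropy is small, a large set $Y$ of sign vectors have the same description. If $Y$ has diameter $d$, then deleting one coordinate at a time shows that $|Y|^2\le 2^{|J|}3^d$. Hence two members of $Y$ differ in at least half of their entries, and their difference colors half of $J$ with small error. We repeat this on the uncolored columns and give each piece a random sign. The result is a random coloring of $J$ that satisfies all the bounds we want for $y-x$. These bounds are preserved under averaging, and $y-x$ can be built as an average of such colorings.

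\subsection{Related work}

Obtaining a partial coloring as the difference of two similar colorings is an idea of Beck~\cite{Bec81}, which Spencer~\cite{Spe85} sharpened. Its formulation by entropy, attributed to Boppana, is presented in~\cite{AS08,Mat99}. Like \cite{Spe85}, the proof in \cite{Rot12} finds two distant colorings by the diameter theorem of Kleitman~\cite{Kle66}; see \cite{HKP20} for a spectral proof of that theorem and \cite{AK77} for the extremal problem with two sets. Rounding one binary digit at a time goes back to Beck and Spencer~\cite{BS84} and to Lov\'asz, Spencer and Vesztergombi~\cite{LSV86}. Unbiased versions appear in work of Doerr~\cite{Doe06} and, with a passage to the limit as below, in \cite[Appendix~A]{AkS26}.

The rows of $B$ on their own can by now be handled in other ways. One can use the partial coloring walk of Lovett and Meka~\cite{LM15}. Alternatively, one can multiply row $i$ by $\sqrt{\mu_i}$, which gives columns of length at most one, and apply the solution of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL26}, for which Karingula and Lovett~\cite{KL26} found an elementary proof. These results assume a bound on a sum over the rows or on the lengths of the columns. The hypothesis on $A$ concerns the joint entropy of the rows and gives no such bound directly. We know of no earlier proof of the full theorem other than the one in~\cite{Rot12}.

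\subsection*{Our contributions}

We prove the main theorem of \cite{Rot12} (Theorem~6 there; we follow the numbering of the arXiv version). From that paper we keep the notion of approximate entropy, the reduction to a basic solution and the plan of passing from half-colorings to a rounding. We replace each of the three technical parts of its proof.
\begin{itemize}
\item \emph{No isoperimetric theorem.} The crude bound $|Y|^2\le 2^m3^d$ is enough for the exact constants of the theorem, and it is proved by adding up four products (Lemma~\ref{lem:count}).\footnote{This also repairs a small slip. Lemma~2 of \cite{Rot12} asserts that any $2^{0.8m}$ points of the cube include two at distance at least $m/2$. But a Hamming ball of radius $\lceil m/4\rceil-1$ has smaller diameter and, for large $m$, more than $2^{0.81m}$ points. The theorem is unaffected, because $B$ can be given a smaller share of the entropy.}
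\item \emph{No case analysis.} The original proof bounds the entropy of a row by a piecewise defined function, which is derived in an appendix. It then needs a piecewise approximate inverse and two infinite series. We bound the entropy by a geometric series that can be inverted exactly (Lemma~\ref{lem:row}), and we bound the total error by one elementary integral.
\item \emph{No martingale and no truncation error.} The original proof follows a process through phases and iterations, applies the Azuma--Hoeffding inequality, and leaves slack for truncating $x$. We write all conclusions as bounds on expectations of convex functions. The rounding then becomes an induction whose step is to average two vectors.
\end{itemize}
The theorem is an existence statement. The separate algorithmic version in \cite{Rot12}, which has weaker bounds and builds on Bansal's method~\cite{Ban10}, is not our subject.

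\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:half} constructs half-colorings, and Section~\ref{sec:main} states and proves the rounding theorem.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base $2$, and $[m]=\{1,\dots,m\}$. All random variables take finitely many values. If $Z$ takes its values with probabilities $p_k$, its \emph{entropy} is $H(Z)=\sum_k p_k\log(1/p_k)$. We use two basic properties.
\begin{itemize}
\item \emph{A likely value:} Some $p_k$ is at least $2^{-H(Z)}$, since $H(Z)$ is an average of the numbers $\log(1/p_k)$.
\item \emph{Subadditivity:} $H(Z,Z')\le H(Z)+H(Z')$.
\end{itemize}
If $\chi$ is uniform in $\{\pm1\}^m$, then for all $\alpha\in\R^m$ and $\theta\in\R$,
\begin{equation}\label{eq:mgf}
  E\big[e^{\theta\alpha^T\chi}\big]=\prod_{j=1}^m\cosh(\theta\alpha_j)\le e^{\theta^2\|\alpha\|_2^2/2}.
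\end{equation}
The $i$th row of a matrix $A$ is $A_i$, and $A^J$ consists of the columns with index in $J$. The \emph{distance} between two sign vectors is the number of entries in which they differ. A \emph{half-coloring} is a vector in $\{0,\pm1\}^m$ with at least $m/2$ nonzero entries.

\section{Half-colorings revisited}\label{sec:half}

We first show that a large set of sign vectors has large diameter. The induction uses the splitting step familiar from the Sauer--Shelah lemma~\cite{Sau72}. Applying such a step to two sets at once is an idea that we take from Frankl and R\"odl~\cite{FR87}.

\begin{lemma}\label{lem:count}
Let $S,T\subseteq\{\pm1\}^m$ and $d\in\mathbb{Z}$. If all $u\in S$ and $v\in T$ have distance at most $d$, then $|S|\,|T|\le 2^m3^d$.
\end{lemma}
\begin{proof}
We induct on $m$. We may assume that both sets are nonempty, so $d\ge0$, which settles $m=0$. For $m\ge1$, let $S_1$ be the set of vectors in $\{\pm1\}^{m-1}$ that have at least one extension in $S$ by a last entry, and let $S_2\subseteq S_1$ be the set of those that have both. Define $T_1,T_2$ likewise. Distances between $S_1$ and $T_1$ are at most $d$. For the other three pairs $(S_p,T_q)$ they are at most $d-1$, because we can choose extensions whose last entries differ. Therefore
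\[
  |S|\,|T|=(|S_1|+|S_2|)(|T_1|+|T_2|)\le 2^{m-1}\big(3^d+3\cdot3^{d-1}\big)=2^m3^d. \qedhere
\]
\end{proof}

Let $A\in\R^{n\times m}$ and $\Delta\in\R^n_{>0}$. As in \cite{Rot12}, the \emph{$\Delta$-approximate entropy} $H_\Delta(A)$ is the least entropy of $f(\chi)$, for uniform $\chi\in\{\pm1\}^m$, over all maps $f:\{\pm1\}^m\to\R^n$ with
\[
  |A_i\chi-f_i(\chi)|\le\Delta_i\qquad\text{for all $i$ and all $\chi$.}
\]
The minimum exists because the entropy depends only on how $f$ partitions the cube. If we stack matrices, we can stack their maps $f$, so approximate entropy is subadditive as well.

\begin{theorem}\label{thm:half}
If $H_\Delta(A)\le\frac m{10}+\frac m{400}$, then some half-coloring $\chi$ has $|A_i\chi|\le\Delta_i$ for all $i$.
\end{theorem}
\begin{proof}
An optimal $f$ has entropy at most $0.1025m$, so it is constant on a set $Y$ of at least $2^{0.8975m}$ sign vectors. Choose $u,v\in Y$ at the largest possible distance $d$. By Lemma~\ref{lem:count} and $\log3<1.59$,
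\[
  2^{1.795m}\le|Y|^2\le2^m3^d\le2^{m+1.59d}.
\]
Thus $d\ge m/2$, and $\chi:=\frac12(u-v)$ is a half-coloring. Both $A_iu$ and $A_iv$ lie within $\Delta_i$ of $f_i(u)=f_i(v)$, so $|A_i\chi|\le\Delta_i$.
\end{proof}

The term $\frac m{400}$ will be shared among the rows of $B$. The next lemma says how accurately one row can be described with $b$ bits. The same formula serves for small and for large $b$.

\begin{lemma}\label{lem:row}
Let $r,b>0$, and let $\alpha\in\R^m$ have $\|\alpha\|_2\le r$. Then $H_\delta(\alpha^T)\le b$ for $\delta:=2r\ln(1+8/b)$.
\end{lemma}
\begin{proof}
Let $f(\chi)$ be a multiple of $2\delta$ nearest to $\alpha^T\chi$, and put $p_k:=\Pr[f(\chi)=2\delta k]$. For $k\ne0$, this event implies $\operatorname{sign}(k)\,\alpha^T\chi\ge(2|k|-1)\delta\ge|k|\delta$. So Markov's inequality and \eqref{eq:mgf} with $\theta=\operatorname{sign}(k)/r$ give $p_k\le e^{1/2-|k|\delta/r}$. We have $p_k\ln(1/p_k)\le\sqrt{p_k}$, and also $p_0\ln(1/p_0)\le1-p_0\le\sum_{k\ne0}\sqrt{p_k}$. Hence
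\[
  H(f(\chi))\le\frac2{\ln2}\sum_{k\ne0}\sqrt{p_k}
  \le\frac{4e^{1/4}}{\ln2}\sum_{k\ge1}e^{-k\delta/(2r)}
  \le\frac8{e^{\delta/(2r)}-1}=b. \qedhere
\]
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}[Rothvo{\ss}~\cite{Rot12}]\label{thm:main}
Let $A\in\R^{n_A\times m}$ and $\Delta\in\R^{n_A}_{>0}$ satisfy $H_\Delta(A^J)\le|J|/10$ for all $J\subseteq[m]$. Let $B\in[-1,1]^{n_B\times m}$, let $\mu_1,\dots,\mu_{n_B}>0$ have sum at most $1$, and let $c\in[-1,1]^m$. Put $n:=n_A+n_B\ge1$, $L:=\log\min\{4n,4m\}$ and $C:=640\pi$. Then for every $x\in[0,1]^m$ there is a random $y\in\{0,1\}^m$ with the following properties.
\begin{itemize}
\item Expectations: $E[c^Ty]=c^Tx$, $E[Ay]=Ax$ and $E[By]=Bx$.
\item Worst-case errors: in every outcome and for all rows,
\[
  |c^Ty-c^Tx|\le C,\qquad |A_iy-A_ix|\le L\Delta_i,\qquad |B_iy-B_ix|\le C/\sqrt{\mu_i}.
\]
\item Tails: $\Pr\big[|A_iy-A_ix|\ge\lambda\sqrt L\,\Delta_i\big]\le2e^{-\lambda^2/2}$ for all $i$ and all $\lambda\ge0$.
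\end{itemize}
\end{theorem}

\begin{proof}
We start with the two reductions of \cite{Rot12}, during which $n$ and $L$ keep their values. First, halve all weights and make $c^T$ a row of $B$ with weight $\frac12$. In terms of the new weights, set $a_i:=\sqrt{3200/\mu_i}$. The required error bound for each row of $B$, including $c^T$, is then exactly $8\pi a_i$.

Second, the conclusions depend on $x$ only through $Ax$ and $Bx$. So we may replace $x$ by a vertex of the polytope $\{z\in[0,1]^m: Az=Ax,\ Bz=Bx\}$. There are $n+1\le2n$ equations, so at most $2n$ entries of a vertex are fractional. We set $y_j:=x_j$ for the integral entries and discard their columns. If none remain, we are done. Otherwise the hypothesis on $A$ still holds, and now $\log(2m)\le L$.

Call a random vector $z\in\R^m$ \emph{balanced} if, for all rows,
\begin{enumerate}
\item[(a)] $E[z]=0$;
\item[(b)] $|A_iz|\le L\Delta_i$ and $|B_iz|\le8\pi a_i$ with probability one;
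\item[(c)] $E[e^{\theta A_iz}]\le e^{\theta^2L\Delta_i^2/2}$ for all $\theta\in\R$.
\end{enumerate}
It suffices to make $y-x$ balanced, since (c) with $\theta=\pm\lambda/(\sqrt L\,\Delta_i)$ gives the tail bound by Markov's inequality.

Each condition consists of upper bounds on $E[\varphi(z)]$ for convex functions $\varphi:\R^m\to\R$. For (a) these are $\pm z_j$, and for (b) they are $\max\{0,|A_iz|-L\Delta_i\}$ and $\max\{0,|B_iz|-8\pi a_i\}$, all with upper bound $0$. Hence a mixture of balanced distributions is balanced. So is the average $\frac12(z+z')$ of two balanced vectors, however they depend on each other.

\begin{claimI}
For every $J\subseteq[m]$ there is a balanced $\chi$ whose entries are $\pm1$ on $J$ and $0$ elsewhere.
\end{claimI}
\begin{proofofclaim}
Let $g_i(r):=\ln(1+a_i^2/r^2)$. We define sets $J=J_1\supset J_2\supset\cdots$ and write $r_t:=\sqrt{|J_t|}$. Suppose that $J_t$ is nonempty. Row $i$ of $B^{J_t}$ has length at most $r_t$, so by Lemma~\ref{lem:row} its approximate entropy with error $2r_tg_i(r_t)$ is at most $\mu_i|J_t|/400$. Stacking $A^{J_t}$ and $B^{J_t}$ thus gives approximate entropy at most $|J_t|/10+|J_t|/400$. Theorem~\ref{thm:half} provides a half-coloring $\chi^{(t)}$ of $J_t$, which we extend by zeros, such that
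\[
  |A_i\chi^{(t)}|\le\Delta_i\qquad\text{and}\qquad|B_i\chi^{(t)}|\le2r_tg_i(r_t).
\]
Let $J_{t+1}$ be the part of $J_t$ on which $\chi^{(t)}$ vanishes. As $|J_{t+1}|\le|J_t|/2$, we reach $J_{\ell+1}=\emptyset$ after $\ell\le\log(2m)\le L$ steps. With independent uniform signs $\varepsilon_t$, put
\[
  \chi:=\varepsilon_1\chi^{(1)}+\dots+\varepsilon_\ell\chi^{(\ell)}.
\]
The supports of the summands partition $J$. Clearly $E[\chi]=0$ and $|A_i\chi|\le L\Delta_i$, and (c) is \eqref{eq:mgf} applied to the signs $\varepsilon_t$. Finally, $r_{t+1}\le r_t/\sqrt2$ implies $r_t\le4(r_t-r_{t+1})$. Since $g_i$ is positive and decreasing,
\[
  |B_i\chi|\le8\sum_{t=1}^{\ell}(r_t-r_{t+1})\,g_i(r_t)
  \le8\int_0^\infty g_i(r)\,dr
  =8\Big[r\,g_i(r)+2a_i\arctan\frac r{a_i}\Big]_0^\infty=8\pi a_i,
\]
which completes (b).
\end{proofofclaim}

\begin{claimII}
For every $x\in[0,1]^m$ there is a random $y\in\{0,1\}^m$ such that $y-x$ is balanced.
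\end{claimII}
\begin{proofofclaim}
Suppose first that $2^kx$ is integral, and induct on $k$. For $k=0$ take $y=x$. For $k\ge1$ write $x=\frac12(w+x')$ with $w\in\{0,1\}^m$ and $x'\in[0,1]^m$. Then $2^{k-1}x'$ is integral, so there is a random $y'\in\{0,1\}^m$ with $y'-x'$ balanced. Given $y'$, draw $\chi$ as in Claim~(I) for the set $J:=\{j:y'_j\ne w_j\}$. The distribution of $\chi$ is a mixture of balanced ones. The vector $y:=\frac12(w+y'+\chi)$ has entries $w_j$ outside $J$ and $\frac12(1\pm1)$ on $J$, so it lies in $\{0,1\}^m$. Moreover,
\[
  y-x=\tfrac12\big((y'-x')+\chi\big)
\]
is the average of two balanced vectors.

For general $x$, take vectors $x^{(k)}\to x$ of the kind just treated, with roundings $y^{(k)}$. Since $\{0,1\}^m$ is finite, the $y^{(k)}$ converge in distribution to some $y$ along a subsequence. On this subsequence $E[\varphi(y^{(k)}-x^{(k)})]\to E[\varphi(y-x)]$ for every continuous $\varphi$, so $y-x$ is balanced.
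\end{proofofclaim}

\noindent Claim~(II) proves the theorem.
\end{proof}

As an example, let $B$ be the incidence matrix of $n$ sets on $n$ points, let $A$ have no rows, and take $\mu_i=1/n$ and $x=(\frac12,\dots,\frac12)$. Then $2(y-x)$ is a coloring of discrepancy $O(\sqrt n)$. The argument above therefore includes a complete proof of Spencer's theorem~\cite{Spe85}, with a larger constant.

\end{document}
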